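# A short proof of the uniqueness of bubbling solutions of mean field equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Bartolucci, Jevnikar, Lee and Yang on the uniqueness of bubbling solutions of the mean field equation, with no additional hypotheses. Earlier proofs rest on sharp asymptotic expansions of the solutions. Ours needs only Y. Y. Li's estimate that a solution differs from a standard bubble by a bounded amount. The expansions are replaced by an exact quadratic identity for the measure $he^u\,d\mu$, which we linearize at the limiting sum of Dirac masses.

## 1. Introduction

### The theorem

Let $M$ be a compact Riemann surface with a smooth conformal metric of area $1$, area form $d\mu$ and Gaussian curvature $K$. Let $G$ be the Green function, so that $-\Delta_M G(\cdot,y)=\delta_y-1$ and $\int_M G(\cdot,y)\,d\mu=0$. Put $R(x)=\lim_{y\to x}\big(G(x,y)+\frac1{2\pi}\log\operatorname{dist}(x,y)\big)$. We study

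$$\Delta_M u+\rho\Big(\frac{he^u}{\int_M he^u\,d\mu}-1\Big)=0,\qquad \int_M u\,d\mu=0.\tag{1}$$

Fix distinct points $q=(q_1,\dots,q_m)$. We assume that $0\le h\in L^p(M)$ for some $p>1$, and that near each $q_j$ the function $h$ is positive and of class $C^{2,\sigma}$, with $0<\sigma<1$. Solutions are taken in $W^{2,p}(M)$. This includes the weights of [1], namely $h=h_*e^{-4\pi\sum_i\alpha_iG(\cdot,p_i)}$ with $0<h_*\in C^{2,\sigma}(M)$, $p_i\notin\{q_1,\dots,q_m\}$, and $\alpha_i\in\mathbb N$ or just $\alpha_i>-1$.

A sequence of solutions $(\rho_n,u_n)$ *blows up at $q$* if, weakly as measures,

$$\omega_n:=\frac{\rho_nhe^{u_n}\,d\mu}{\int_Mhe^{u_n}\,d\mu}\ \rightharpoonup\ \omega_*:=8\pi\sum_{j=1}^m\delta_{q_j}.$$

In particular $\rho_n\to8\pi m$. Set

$$H=h\,e^{8\pi\sum_jG(\cdot,q_j)},\qquad c_j=h(q_j)\,e^{8\pi R(q_j)+8\pi\sum_{i\ne j}G(q_j,q_i)}.$$

In this notation the three quantities of [1] are

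$$f_m(x_1,\dots,x_m)=\sum_j\big(\log h(x_j)+4\pi R(x_j)\big)+4\pi\sum_{i\ne j}G(x_i,x_j),$$

$$\ell=\sum_jc_j\big(\Delta_M\log h(q_j)+8\pi m-2K(q_j)\big),$$

$$D=\lim_{s\to0}\Big(\int_{M\setminus\bigcup_jO_j(s_j)}H\,d\mu-\sum_j\frac{\pi c_j}{s_j^2}\Big),\qquad s_j=s\sqrt{8c_j}.$$

Here $O_j(s)$ is the disc of radius $s$ in an isothermal coordinate centred at $q_j$ whose conformal factor is $1$ at $q_j$. The limit $D$ is used only when $\ell=0$.

**Theorem** ([1, Theorem 1.1]). *Let $q$ be a critical point of $f_m$ with $\det\nabla^2f_m(q)\ne0$. Assume that either $\ell\ne0$, or $\ell=0$ and $D\ne0$. If $(\rho_n,u_n)$ and $(\rho_n,u_n')$ solve (1) and both blow up at $q$, then $u_n=u_n'$ for all large $n$.*

### Previous proofs

Bartolucci, Jevnikar, Lee and Yang [1] follow a scheme of Lin and Yan [8]. They start from the sharp estimates of Chen and Lin [6] and refine the expansion of $\rho_n-8\pi m$. They then match the inner and outer limits of the normalized difference of two solutions, and expand two families of local Pohozaev identities term by term.

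Bartolucci, Yang and Zhang [2] treat blow-up at non-quantized singular sources, using fourth-order expansions. Building on that work, Wu and Zou [11] gave the simplest proof known to us. They assume a $C^5$ coefficient, sharpen the fourth-order estimates of [2], and quote from earlier work, including [1], that the two solutions are uniformly close. They also allow blow-up at negative singular sources, which is not part of the theorem above and is not treated here.

### What is new

The proof below uses no result of [1], [2], [6] or [11], and computes no correction term to the standard bubble. It rests on two observations.

1. The measures $\omega_n$ and $\omega_*$ satisfy $3m$ fixed quadratic equations. On masses and first moments, their linearization at $\omega_*$ is block triangular, with diagonal blocks $-2I$ and $\nabla^2f_m(q)$. Taylor's formula then controls the masses and first moments of the difference of any two solutions (Lemma 1).
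2. One of these equations expresses the difference of the total masses, up to a negligible error, as the integral of a fixed function $\Theta$. Both $\ell$ and $D$ come from the single integral $\int\Theta H\,d\mu$ (Lemma 4).

We apply the same lemmas twice, first to $\omega_n-\omega_*$ and then to $\omega_n-\omega_n'$.

The quadratic identity itself is known. It is a weak Pohozaev identity, obtained by the symmetrization used for the Euler equations (see Schochet [10]) and brought to Liouville equations by Ohtsuka and Suzuki [9]. The device of normalizing the difference of two solutions is as in [1, 8]. What we add is the quantitative use of the identity near $\omega_*$.

### Results used

Besides standard linear elliptic theory we use two classical facts, on which the earlier proofs also depend. Let $U(y)=8(1+|y|^2)^{-2}$ on $\mathbb R^2$.

**Fact A** (Li [7], Chen–Li [5]). *Let $B\subset\mathbb R^2$ be a disc centred at $0$, let $E_n\to E>0$ in $C^1(\overline B)$, and let $-\Delta v_n=V_n:=E_ne^{v_n}$ on $\overline B$. Assume that $V_n\rightharpoonup8\pi\delta_0$, that $v_n\to-\infty$ locally uniformly on $\overline B\setminus\{0\}$, and that the oscillation of $v_n$ on $\partial B$ is bounded. Then there are $a_n\to0$ and $\eta_n\to0^+$ such that the functions $\eta_n^2V_n(a_n+\eta_ny)$ lie between $C^{-1}U$ and $CU$ on their domains, and converge to $U$ locally uniformly.*

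Here $a_n$ is a maximum point of $v_n$ and $8\eta_n^{-2}=V_n(a_n)$. The two-sided bound is Li's estimate, and the limit is given by the classification in [5].

**Fact B** (Baraket–Pacard [3]). *Every bounded solution of $-\Delta Z=UZ$ on $\mathbb R^2$ has the form*

$$Z=b\,\frac{|y|^2-1}{|y|^2+1}+\frac{\gamma\cdot y}{1+|y|^2},\qquad b\in\mathbb R,\ \gamma\in\mathbb R^2.$$

## 2. Notation

The hypotheses of the theorem are in force throughout. We usually drop the index $n$, which is always large. Constants are independent of $n$, and $a\asymp b$ means $C^{-1}b\le a\le Cb$.

For a measure $\nu$, write $G\nu=\int G(\cdot,y)\,d\nu(y)$. Define $\varepsilon>0$ by $8\varepsilon^2=\rho/\int_Mhe^u\,d\mu$. Then (1) says

$$u=G\omega,\qquad \omega=8\varepsilon^2he^u\,d\mu=8\varepsilon^2e^{u-G\omega_*}H\,d\mu,\qquad \omega(M)=\rho.\tag{2}$$

Take any isothermal coordinates $z$ centred at the points $q_j$, with $d\mu=e^{2\varphi_j}dz$, where $dz$ is Lebesgue measure. Put $h_j=he^{2\varphi_j}$. For $x$ near $q_j$ and $y$ near $q_i$, put

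$$g_{ji}(x,y)=G(x,y)\quad(i\ne j),\qquad g_{jj}(x,y)=G(x,y)+\tfrac1{2\pi}\log|x-y|.$$

These functions are smooth, $g_{ji}(x,y)=g_{ij}(y,x)$, and $\Delta_xg_{ji}=e^{2\varphi_j(x)}$. Since $R(x)=g_{jj}(x,x)+\varphi_j(x)/2\pi$, we have

$$f_m=\sum_j\log h_j(x_j)+4\pi\sum_{i,j}g_{ji}(x_j,x_i).\tag{3}$$

Near $q_j$,

$$H\,d\mu=\frac{e^{k_j(z)}}{|z|^4}\,dz,\qquad k_j(z):=\log h_j(z)+8\pi\sum_ig_{ji}(z,0).\tag{4}$$

By (3), $\nabla k_j(0)=\nabla_{x_j}f_m(q)=0$.

In the coordinate used to define $D$ we have $\varphi_j(0)=0$. Hence $e^{k_j(0)}=c_j$ and $\Delta k_j(0)=\Delta_M\log h(q_j)-2K(q_j)+8\pi m$. **From now on, $z$ is that coordinate divided by $\sqrt{c_j}$.** By (4), this replaces $k_j$ by $k_j(\sqrt{c_j}\,\cdot)-\log c_j$. So

$$k_j(0)=0,\qquad\nabla k_j(0)=0,\qquad \ell=\sum_j\Delta k_j(0).\tag{5}$$

Let $B_j=\{|z|<r_0\}$ be the disc around $q_j$, and let $B=\bigcup_jB_j$. We fix $r_0$ so small that the discs $3B_j$ have disjoint closures, on which $h$ is positive and $C^{2,\sigma}$. Define a function $r$ on $M$ by $r=|z|$ on each $B_j$ and $r=r_0$ elsewhere. Then

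$$D=\lim_{s\to0}\Big(\int_{\{r>s\}}H\,d\mu-\frac{m\pi}{s^2}\Big).\tag{6}$$

For a finite signed measure $\nu$ on $M$, put

$$P_j(\nu)=\int_{B_j}z\,d\nu,\qquad[\nu]=\int_Mr^{1+\sigma}\,d|\nu|,\qquad\|\nu\|=[\nu]+\sum_j\big(|\nu(B_j)|+|P_j(\nu)|\big).$$

Note that $[\omega-\omega_*]=[\omega]$. Weak convergence therefore gives $\|\omega-\omega_*\|\to0$.

If $|\phi|_*:=\sup_M|\phi|+\|\phi\|_{C^{1,\sigma}(\overline B)}$ is finite, Taylor's formula gives

$$\Big|\int\phi\,d\nu-\sum_j\big(\phi(q_j)\,\nu(B_j)+\nabla\phi(q_j)\cdot P_j(\nu)\big)\Big|\le C|\phi|_*[\nu].\tag{7}$$

In particular $|\int\phi\,d\nu|\le C|\phi|_*\|\nu\|$.

## 3. The quadratic identity

Fix a smooth cutoff $\chi$ with compact support in $\{|z|<3r_0\}$ and $\chi=1$ on $\{|z|\le2r_0\}$. For $(t,\xi)\in\mathbb R^m\times(\mathbb R^2)^m$, let $X$ be the vector field equal to $\chi(z)(t_jz+\xi_j)$ on $3B_j$ and to zero elsewhere. Only finitely many such fields will be used, so constants may depend on $X$.

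Let $S_X(x,y)=(X_x+X_y)G(x,y)$, where the subscript indicates the variable in which $X$ differentiates. On $3B_j\times3B_j$ this symmetric kernel is a smooth function plus

$$-\frac1{2\pi}\,\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}.$$

This term is bounded, and it equals the constant $-t_j/2\pi$ on $2B_j\times2B_j$. Hence $S_X$ is bounded and extends smoothly to a neighbourhood of $(\overline B\times M)\cup(M\times\overline B)$. We set it equal to $0$ on the rest of the diagonal.

Write $S_X(\nu,\nu')=\iint S_X\,d\nu\,d\nu'$. Then

$$|S_X(\nu,\nu')|\le C\|\nu\|\,\|\nu'\|.\tag{8}$$

To see this, apply (7) to $S_X(x,\cdot)$ for $x\in M$, and to its first and second $x$-derivatives for $x\in\overline B$. This shows that $\phi=\int S_X(\cdot,y)\,d\nu'(y)$ satisfies $|\phi|_*\le C\|\nu'\|$. Now apply (7) to $\phi$.

For a solution of (1), the identity $\int_M\operatorname{div}(he^uX)\,d\mu=0$ reads $\int(\operatorname{div}X+X\log h+Xu)\,d\omega=0$. Insert $u=G\omega$ and symmetrize the double integral. This gives

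$$Q_X(\omega):=\int(\operatorname{div}X+X\log h)\,d\omega+\tfrac12S_X(\omega,\omega)=0.$$

The derivative of the quadratic functional $Q_X$ at $\omega_*$ is the bounded function

$$T_X=\operatorname{div}X+X\log h+8\pi\sum_iS_X(\cdot,q_i).$$

More precisely, for any two measures $\omega,\omega'$ and $\nu=\omega-\omega'$,

$$Q_X(\omega)-Q_X(\omega')=\int T_X\,d\nu+\tfrac12S_X(\omega+\omega'-2\omega_*,\,\nu).\tag{9}$$

On $B_j$ we have $\operatorname{div}X+X\log h=2t_j+X\cdot\nabla\log h_j$, and the logarithmic part of $G$ contributes $-4t_j$ to $T_X$. Therefore

$$T_X(z)=-2t_j+(t_jz+\xi_j)\cdot\nabla k_j(z)+8\pi\sum_i\xi_i\cdot\nabla_yg_{ji}(z,0)\qquad\text{on }B_j.\tag{10}$$

In particular $|T_X|_*<\infty$. Let $X_0$ be the field with $t=(1,\dots,1)$ and $\xi=0$, and define

$$\Theta=1+\tfrac12T_{X_0}.$$

**Lemma 1.** *Let $\omega$ come from a sequence blowing up at $q$. Let $\omega'$ either come from another such sequence or equal $\omega_*$. Then $\nu=\omega-\omega'$ satisfies*

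$$\|\nu\|\le C[\nu],\qquad\Big|\nu(M)-\int\Theta\,d\nu\Big|\le C\big([\omega]+[\omega']\big)[\nu].$$

*Proof.* Taking $\omega'=\omega_*$ in (9) and letting $n\to\infty$ shows that $Q_X(\omega_*)=0$. So in both cases the left side of (9) vanishes, and (8) gives

$$\Big|\int T_X\,d\nu\Big|\le C\big(\|\omega-\omega_*\|+\|\omega'-\omega_*\|\big)\|\nu\|=o(1)\|\nu\|.\tag{11}$$

Consider the linear map $(t,\xi)\mapsto\big(T_X(q_j),\nabla T_X(q_j)\big)_{j=1}^m$ of $\mathbb R^{3m}$. If $\xi=0$, then (5) and (10) give $T_X(q_j)=-2t_j$ and $\nabla T_X(q_j)=0$. If $t=0$, then (3) and (10) give

$$\nabla T_X(q_j)=\nabla^2k_j(0)\,\xi_j+8\pi\sum_i\nabla_x(\xi_i\cdot\nabla_yg_{ji})(0,0)=\big(\nabla^2f_m(q)\,\xi\big)_j.$$

So the map is block triangular and invertible.

By (7), each number $\nu(B_j)$ and each component of $P_j(\nu)$ therefore equals $\int T_X\,d\nu+O([\nu])$ for a suitable fixed $X$. With (11) this yields $\|\nu\|\le C[\nu]+o(1)\|\nu\|$, which proves the first claim.

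In particular $\|\omega-\omega_*\|\le C[\omega]$ and $\|\omega'-\omega_*\|\le C[\omega']$. The second claim now follows from (11) with $X=X_0$. ∎

## 4. The shape of a blow-up sequence

Define the reference measure

$$W_\varepsilon=\frac{\varepsilon^2}{(\varepsilon+r)^4}\,h\,d\mu.$$

For small $\varepsilon$, scaling gives $\int r\,dW_\varepsilon\le C\varepsilon$ and, since $\sigma<1$, also $[W_\varepsilon]\le C\varepsilon^{1+\sigma}$.

For an absolutely continuous measure $\nu$, let $\nu^j(y)$ be the density of $\nu|_{B_j}$ in the variable $y=z/\varepsilon$, extended by zero to $\mathbb R^2$. If $|\nu|\le CW_\varepsilon$, then $|\nu^j|\le C(1+|y|)^{-4}$.

**Lemma 2.** *If $\varepsilon\le1$ and $|\nu|\le CW_\varepsilon$, then*

$$\Big|G\nu-\sum_j\nu(B_j)\,G(\cdot,q_j)\Big|\le \frac{C\varepsilon}r.$$

*Proof.* The part of $\nu$ outside $B$ contributes $O(\varepsilon^2)$, because $h\in L^p$. It remains to bound

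$$I_j(x)=\int_{B_j}|G(x,y)-G(x,q_j)|\,dW_\varepsilon(y).$$

If $x\notin2B_j$, the integrand is at most $C|y|$, so $I_j(x)\le C\varepsilon$.

If $x\in2B_j$, the inequality $|\log a-\log b|\le|a-b|(a^{-1}+b^{-1})$ bounds the integrand by $C|y|\,(|x|^{-1}+|x-y|^{-1})$. The region $|x-y|\ge|x|/2$ therefore contributes at most $C\varepsilon/|x|$. In the remaining region $|y|\asymp|x|$, so its contribution is at most $C|x|^2\varepsilon^2(\varepsilon+|x|)^{-4}\le C\varepsilon/|x|$. Finally, $|x|\ge r(x)$. ∎

**Lemma 3.** *For a sequence blowing up at $q$ we have $\varepsilon\to0$, and*

- (a) $\omega\le CW_\varepsilon$;
- (b) $|u-G\omega_*|\le C\varepsilon/r$;
- (c) $\omega^j\to U$ *locally uniformly, for each $j$.*

*Proof.* Since $G$ is bounded below, $u\ge-C$, and so $\varepsilon^2h\,d\mu\le C\omega$. The mass of $\omega$ on a fixed small annulus around $q_1$ tends to $0$. Hence $\varepsilon\to0$.

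Next, $u$ is locally bounded on $M'=M\setminus\{q_1,\dots,q_m\}$, by the following argument of Brezis and Merle [4]. Take open sets $N\Subset N'\Subset M'$ and $1<s<\infty$. On $N$ we have $u\le C+G(1_{N'}\omega)$. Since $\omega(N')\to0$, Jensen's inequality gives

$$\int_Ne^{su}\,d\mu\le C\sup_y\int_Me^{s\,\omega(N')\,G(x,y)}\,d\mu(x)\le C.$$

So the density of $\omega$ is bounded in $L^{(1+p)/2}_{\rm loc}(M')$, and $u=G\omega$ is locally bounded on $M'$.

We may now apply Fact A on $B_j$ to

$$v=u+\log(8\varepsilon^2)-\rho\,g_{jj}(\cdot,0),\qquad E=h_je^{\rho\,g_{jj}(\cdot,0)}.$$

Here $-\Delta v=Ee^v=8\varepsilon^2h_je^u$ is the density of $\omega$ in the coordinate $z$. We obtain centres $a_j\to0$ and scales $\eta_j\to0$. On $\partial B_j$ the density is comparable both to $\varepsilon^2$ and to $\eta_j^2$. Hence $\eta_j\asymp\varepsilon$.

Outside $B$ we already have $\omega\le CW_\varepsilon$. Fact A, dominated convergence and $\int y\,U\,dy=0$ then give

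$$[\omega]\le C\Big(\varepsilon^{1+\sigma}+\sum_j|a_j|^{1+\sigma}\Big),\qquad P_j(\omega)=\omega(B_j)\,a_j+o(\varepsilon).$$

By Lemma 1 with $\omega'=\omega_*$, we have $|P_j(\omega)|\le C[\omega]$. Since $\omega(B_j)\to8\pi$ and $a_j\to0$, it follows that $a_j=o(\varepsilon)$. The upper bound in Fact A now gives (a).

By (a) and Lemma 1, $|\omega(B_j)-8\pi|\le C\varepsilon^{1+\sigma}$. As $|G(\cdot,q_j)|\le C/r$, Lemma 2 gives (b).

Suppose that $\eta_j/\varepsilon\to\lambda\in(0,\infty)$ along a subsequence. By Fact A, $\omega^j\to8\lambda^2(\lambda^2+|y|^2)^{-2}$ locally uniformly. By (2), (4) and (b),

$$\omega^j(y)=8|y|^{-4}e^{k_j(\varepsilon y)+O(1/|y|)}.$$

Letting $n\to\infty$ and then $|y|\to\infty$ gives $\lambda=1$. This proves (c). ∎

## 5. Where $\ell$ and $D$ come from

By (10) and (5),

$$\Theta=\tfrac12\,z\cdot\nabla k_j(z)=\tfrac12\,z\cdot\nabla^2k_j(0)z+O(|z|^{2+\sigma})\qquad\text{on }B_j.\tag{12}$$

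The mean of the quadratic term over the circle $|z|=s$ is $\frac14s^2\Delta k_j(0)$. Define

$$\Lambda(s)=\int_{\{r>s\}}\Theta H\,d\mu.$$

By (4), (5) and (12), the function $\Lambda(s)-\frac\pi2\ell\log\frac1s$ has a finite limit as $s\to0$.

Since $X_0$ vanishes at every $q_i$, the definition of $T_{X_0}$ gives $HT_{X_0}=\operatorname{div}(HX_0)$ away from these points. By the divergence theorem and (5),

$$\Lambda(s)=\int_{\{r>s\}}H\,d\mu-\frac1{2s^3}\sum_j\int_{|z|=s}e^{k_j}=\int_{\{r>s\}}H\,d\mu-\frac{m\pi}{s^2}-\frac\pi4\ell+o(1).$$

In view of (6), we conclude that as $s\to0$,

$$\Lambda(s)\sim\frac\pi2\,\ell\log\frac1s\quad\text{if }\ell\ne0,\qquad\Lambda(s)\to D\quad\text{if }\ell=0.\tag{13}$$

Under either hypothesis of the theorem, $|\Lambda(s)|$ is bounded away from $0$ for small $s$, and $\ell/\Lambda(s)\to0$.

**Lemma 4.** *Let $\varepsilon\to0$ and $b_n\to b\in\mathbb R$. Suppose the measures $\nu=\nu_n$ satisfy*

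- (i) $|\nu|\le CW_\varepsilon$;
- (ii) $\nu=8\varepsilon^2\big(b_n+O(\varepsilon/r)\big)H\,d\mu$ *on* $\{r>\varepsilon\}$;
- (iii) $\nu^1,\dots,\nu^m$ *converge pointwise to the same radial function $F$.*

*Then $\int\Theta\,d\nu=8\varepsilon^2\Lambda(\varepsilon)\,(b+o(1))$.*

*Proof.* Let $\tilde\nu=\nu-8\varepsilon^2b_n1_{\{r>\varepsilon\}}H\,d\mu$. We must show that $\varepsilon^{-2}\int\Theta\,d\tilde\nu=o(\Lambda(\varepsilon))$.

By (i) and (ii), $|\tilde\nu|(M\setminus B)\le C\varepsilon^3$ and $|\tilde\nu^j|\le C(1+|y|)^{-5}$. By (iii), (4) and (5), every $\tilde\nu^j$ converges to the radial function $\tilde F=F-8b|y|^{-4}1_{\{|y|>1\}}$. By (12), $\varepsilon^{-2}|\Theta(\varepsilon y)|\le C|y|^2$ in each $B_j$. Dominated convergence gives

$$\varepsilon^{-2}\int\Theta\,d\tilde\nu\ \longrightarrow\ \sum_j\int_{\mathbb R^2}\tfrac12\,\big(y\cdot\nabla^2k_j(0)y\big)\,\tilde F\,dy=\frac\ell4\int_{\mathbb R^2}|y|^2\tilde F\,dy.$$

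Since $1/\Lambda(\varepsilon)$ is bounded and $\ell/\Lambda(\varepsilon)\to0$, the claim follows. ∎

## 6. Proof of the theorem

Primes denote the objects attached to $u'$.

**Step 1: the two scales agree.** By (2) and Lemma 3, the measure $\omega$ satisfies the hypotheses of Lemma 4 with $b_n=1$ and $F=U$. Apply Lemma 1 to $\omega-\omega_*$, noting that $\Theta(q_j)=0$. We get

$$\rho-8\pi m=\int\Theta\,d\omega+O(\varepsilon^{2+2\sigma})=8\varepsilon^2\Lambda(\varepsilon)\,(1+o(1)).$$

The same holds for $\varepsilon'$, with the same $\rho$. Hence $\varepsilon^2\Lambda(\varepsilon)\sim\varepsilon'^2\Lambda(\varepsilon')$.

If $\ell=0$, then (13) gives $\varepsilon'/\varepsilon\to1$. If $\ell\ne0$, then $\varepsilon^2\log\frac1\varepsilon\sim\varepsilon'^2\log\frac1{\varepsilon'}$. Taking logarithms gives $\log\varepsilon\sim\log\varepsilon'$, and again $\varepsilon'/\varepsilon\to1$.

**Step 2: the normalized difference.** Suppose that $u\ne u'$ along a subsequence. Put $w=u+\log(8\varepsilon^2)$ and $w'=u'+\log(8\varepsilon'^2)$. Since $u$ and $u'$ have mean zero, $\tau=\sup_M|w-w'|$ is positive. Define

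$$\zeta=\frac{w-w'}\tau,\qquad\nu=\frac{\omega-\omega'}\tau,\qquad\bar\omega=\Big(\int_0^1e^{(1-\theta)w+\theta w'}\,d\theta\Big)h\,d\mu.$$

Then, for some constant $\beta=\beta_n$,

$$\sup_M|\zeta|=1,\qquad\nu=\zeta\,\bar\omega,\qquad\nu(M)=0,\qquad\zeta=\beta+G\nu.$$

The density of $\bar\omega$ lies between those of $\omega$ and $\omega'$. So Lemma 3 and Step 1 give $\bar\omega\le CW_\varepsilon$, and $\bar\omega^j\to U$ locally uniformly. By Lemma 3(b), on $\{r>\varepsilon\}$ we have

$$\bar\omega=8\varepsilon^2\big(\kappa+O(\varepsilon/r)\big)H\,d\mu,\qquad\kappa=\int_0^1(\varepsilon'/\varepsilon)^{2\theta}\,d\theta\to1.\tag{14}$$

Since $|\nu|\le\bar\omega\le CW_\varepsilon$, we have $[\nu]\le C\varepsilon^{1+\sigma}$. Dividing the inequalities of Lemma 1 by $\tau$ gives

$$|\nu(B_j)|+|P_j(\nu)|\le C\varepsilon^{1+\sigma},\qquad\Big|\int\Theta\,d\nu\Big|\le C\varepsilon^{2+2\sigma}.\tag{15}$$

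Lemma 2 then yields

$$|\zeta-\beta|\le C\varepsilon/r.\tag{16}$$

Thus $\beta$ is bounded, and we may assume that $\beta\to b$.

**Step 3: the limits near the blow-up points.** In $B_j$, the functions $\zeta_j(y)=\zeta(\varepsilon y)$ satisfy $|\zeta_j|\le1$ and $-\Delta\zeta_j=\bar\omega^j\zeta_j$. By elliptic estimates and Fact B, along a subsequence they converge locally uniformly to

$$Z_j=b^{(j)}\,\frac{|y|^2-1}{|y|^2+1}+\frac{\gamma_j\cdot y}{1+|y|^2}.$$

By (16), $|Z_j-b|\le C/|y|$, so $b^{(j)}=b$. By (15) and dominated convergence,

$$0=\lim\varepsilon^{-1}P_j(\nu)=\int_{\mathbb R^2}y\,UZ_j\,dy=2\pi\gamma_j.$$

Hence $Z_j=b\,\frac{|y|^2-1}{|y|^2+1}$ for every $j$.

**Step 4: conclusion.** By (14), (16) and Step 3, Lemma 4 applies to $\nu=\zeta\bar\omega$, with $b_n=\kappa\beta$ and $F=UZ_1$. Together with (15), it gives

$$\Lambda(\varepsilon)\,(b+o(1))=O(\varepsilon^{2\sigma}).$$

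Therefore $b=0$, and every $Z_j$ vanishes.

Fix $L>0$. On $\{r\le L\varepsilon\}$ we have $\zeta\to0$ uniformly, by Step 3. On $\{r>L\varepsilon\}$ we have $|\zeta|\le o(1)+C/L$, by (16). For large $L$ this contradicts $\sup_M|\zeta|=1$. Hence $u_n=u_n'$ for all large $n$. ∎
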